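\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{On the Tradeoff between Sub-Packetization and Repair Bandwidth of Reed-Solomon Codes:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Wang and Jafarkhani showed that Reed-Solomon (RS) codes evaluated on several multiplicative cosets can trade repair bandwidth for sub-packetization size, all the way to the minimum storage regenerating (MSR) bound. Their proof extends existing MSR codes, whose repair subspaces are the difficult part of the argument. In this paper, we give a short proof from first principles. The repair subspace is chosen one vector at a time, and a one-line count shows that a next vector always exists. The same count, applied in successive quotient spaces, handles multiple erasures. The proof covers all the original parameters and contains the existence of RS codes meeting the MSR bound as a special case. We also derive their bounds for one and two cosets, and correct a constant in their bound for a near-MSR variant.
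\end{abstract}

\section{Introduction}

In a storage system protected by an $RS(n,k)$ code over $GF(q^\ell)$, each of $n$ nodes holds one code symbol. The exponent $\ell$ is the \emph{sub-packetization size}. When $e$ nodes are erased, they are rebuilt from data sent by $d$ helper nodes, and the number $b$ of $GF(q)$-symbols sent is the \emph{repair bandwidth}. It obeys the MSR bound $b\ge ed\ell/(d-k+e)$ \cite{dimakis,cadambe}.

Guruswami and Wootters \cite{GW} and Dau and Milenkovic \cite{DM} gave repair schemes with small $\ell$ and with bandwidth well above this bound. Ye and Barg \cite{YB16} approached the bound with $\ell=(n-k)^n$. Tamo, Ye and Barg \cite{TYB} attained it with $\ell$ super-exponential in $n$. Multiple erasures were treated in \cite{MBW} for small $\ell$, and in \cite{YB17,TYB19} at the MSR bound.

Li, Wang and Jafarkhani \cite{LWJ} connected the two regimes. We take as their main theorem the tradeoff in multiple cosets \cite[Thm.~5]{LWJ}, together with its form for multiple erasures \cite[Thm.~8]{LWJ}. For one erasure it reads as follows. Let $n=(q^a-1)m$ and $s=d-k+1$, and let $q_1,\dots,q_m$ be the first $m$ primes congruent to $1$ modulo $s$. Then some $RS(n,k)$ code with $\ell=asq_1\cdots q_m$ has average repair bandwidth
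\begin{equation}\label{eq:main}
b=\frac{d\ell}{(n-1)s}\big[n-1+(s-1)(q^a-2)\big].
\end{equation}
The case $q^a=2$ is the MSR theorem of \cite{TYB} over the binary field. Increasing $a$ reduces the number of primes needed for a given length.

\textbf{Motivation}:
The proof in \cite{LWJ} imports the codes of \cite{TYB,YB17} and transfers their repair ranks to a larger field. It needs a separate argument when $a$ and $\ell/a$ have a common factor. The substance lies in the imported codes, which require a subspace $S$ of dimension $\ell/s$, linear over a prescribed subfield, such that $S+\omega S+\dots+\omega^{s-1}S$ is the whole field. Here $\omega$ is the erased point.

We know of three earlier ways to obtain $S$ for RS repair. Tamo, Ye and Barg \cite{TYB} write down generators and verify them by induction, using the congruence on $q_i$. Qiu, Fang, Xia and Fu \cite{QFXF} remove the congruence by a basis transformation that follows the Euclidean algorithm; see also \cite{FQXF}. Y.~Li \cite{Li} deduces existence from a theorem of Aggarwal and Ram \cite{AR} on splitting subspaces of linear operators. For multiple erasures, \cite{YB17,TYB19} construct several such subspaces and compute the dimension of their sum from explicit generators. Our aim is to replace all of this work by an elementary count.

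\textbf{Contributions}:
\begin{itemize}
\item We prove \eqref{eq:main} in Theorem~\ref{thm:main}. The complete argument consists of the standard repair criterion (Lemma~\ref{lem:repair}), a greedy choice (Lemma~\ref{lem:greedy}), and one paragraph combining them. No earlier repair theorem is assumed.
\item We prove the theorem for multiple erasures in Theorem~\ref{thm:multi}, by applying Lemma~\ref{lem:greedy} modulo what has already been downloaded. This also lowers the factor $(n-k)!$ in $\ell$ to $\lcm(1,\dots,n-k)$.
\item We derive the other bandwidth bounds of \cite{LWJ} from Lemma~\ref{lem:repair}, as listed in Table~\ref{tab}. There is one exception. The bound printed in \cite[Thm.~4]{LWJ} contains an arithmetic slip, and we prove only its corrected form (Remark~\ref{rem:slip}).
\end{itemize}
The two remaining theorems of \cite{LWJ}, a conditional rule for extending a given code (Theorem~3 there) and a characterization of linear repair (Theorem~6 there), are tools that we do not need.

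\begin{table}[ht]
\centering
\caption{\normalfont Correspondence with the theorems of \cite{LWJ}.}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
scheme & in \cite{LWJ} & here & change in the statement\\ \hline
multiple cosets, one erasure & Thm.~5 & Thm.~\ref{thm:main} & no congruence on $q_i$\\ \hline
multiple cosets, $e$ erasures & Thm.~8 & Thm.~\ref{thm:multi} & no congruence, smaller $\ell$ allowed\\ \hline
one coset, one erasure & Thm.~1 & Thm.~\ref{thm:one} & none\\ \hline
one coset, $e$ erasures & Thm.~7 & Thm.~\ref{thm:onemulti} & any $e\le n-k$\\ \hline
two cosets & Thm.~2 & Thm.~\ref{thm:two} & implicit assumptions stated\\ \hline
near-MSR variant & Thm.~4 & Thm.~\ref{thm:digits} & constant corrected\\ \hline
\end{tabular}
\end{table}

Section II contains the two lemmas. Sections III and IV treat single and multiple erasures, and Section V concludes.

\textbf{Notation}: Let $q$ be any prime power, $r=n-k$ and $[i]=\{1,\dots,i\}$. For $a\mid\ell$ we use the fields $\B=GF(q)\le\E=GF(q^a)\le\F=GF(q^\ell)$, and we put $Q=|\E^*|=q^a-1$. A \emph{coset} is a set $\alpha\E^*$ with $\alpha\in\F^*$. The trace from $\F$ to $\B$ is $\tr$.

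\section{Preliminaries}

The RS code with evaluation set $A\subseteq\F$, $|A|=n$, consists of the words $(f(\alpha))_{\alpha\in A}$ with $f\in\F[x]$ and $\deg f<k$. We identify a node with its evaluation point. All $n-e$ surviving nodes are helpers unless $d$ is specified. As in \cite{LWJ}, the \emph{average} bandwidth is taken over a uniformly random set of $d$ surviving nodes.

The first lemma is the trace repair method of \cite{GW}, in a form that allows several erasures (compare \cite{MBW,YB17}).

\begin{lem}\label{lem:repair}
Let $\omega_1,\dots,\omega_e$ be the erased points and $R$ a set of $d\ge k$ helpers. For each $\alpha\in R$ let $T_\alpha$ be a $\B$-subspace of $\F$. Suppose that for every $i\in[e]$ and $y\in\F$ there is $p\in\F[x]$ of degree less than $d-k+e$ with
\[
p(\omega_i)=y,\qquad p(\omega_j)=0\ \ (j>i),\qquad p(\alpha)\in T_\alpha\ \ (\alpha\in R).
\]
Then the erasures can be repaired with helper $\alpha$ sending $\dim_\B T_\alpha$ symbols.
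\end{lem}

\begin{IEEEproof}
Put $D=R\cup\{\omega_1,\dots,\omega_e\}$ and $v_\alpha=\prod_{\gamma\in D\setminus\{\alpha\}}(\alpha-\gamma)^{-1}$. Helper $\alpha$ sends $\tr(uv_\alpha f(\alpha))$ for $u$ in a basis of $T_\alpha$. Since $\deg(pf)\le|D|-2$, the coefficient of $x^{|D|-1}$ in the Lagrange interpolation of $pf$ on $D$ is zero:
\[
\sum_{\alpha\in D}p(\alpha)v_\alpha f(\alpha)=0.
\]
Taking traces expresses $\tr(yv_{\omega_i}f(\omega_i))$ in terms of the downloaded symbols and $f(\omega_1),\dots,f(\omega_{i-1})$. As $y$ is arbitrary and the trace form is nondegenerate, this determines $f(\omega_i)$. We recover the erasures in the order $i=1,\dots,e$.
\end{IEEEproof}

The second lemma supplies the repair subspaces. Its conclusion is known from the theory of splitting subspaces \cite{AR} (see \cite[Sec.~III]{Li}); our point is the proof, a greedy argument of Gilbert--Varshamov type. A greedy choice of subspaces was used for a different repair problem in \cite{Dinh}.

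\begin{lem}\label{lem:greedy}
Let $\K\le\LL$ be finite fields, and let $\omega\in\LL$ have degree at least $s$ over $\K$. Let $V$ be a finite $\LL$-vector space with $s\mid\dim_\K V$. Then there is a $\K$-subspace $S\subseteq V$ with
\[
\dim_\K S=\frac1s\dim_\K V,\qquad S+\omega S+\dots+\omega^{s-1}S=V.
\]
\end{lem}

\begin{IEEEproof}
The $\K$-span $U$ of $1,\omega,\dots,\omega^{s-1}$ has dimension $s$. Starting from $j=0$, suppose we have chosen $z_1,\dots,z_j\in V$ so that $X=Uz_1+\dots+Uz_j$ has dimension $js$ over $\K$. If $X\ne V$, its codimension is at least $s$, so
\[
(|U|-1)\,|X|<|V|.
\]
Hence some $z_{j+1}\in V$ is not of the form $u^{-1}x$ with $0\ne u\in U$ and $x\in X$. Then $uz_{j+1}\notin X$ for all nonzero $u\in U$, and adding $Uz_{j+1}$ raises the dimension by $s$. When $X$ reaches $V$, let $S$ be the $\K$-span of the chosen vectors.
\end{IEEEproof}

\section{Repair schemes for a single erasure}

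The main theorem is proved in Section~\ref{sec:multi}, which is independent of the first two subsections. Those two condense the schemes of \cite{LWJ}, which derive from \cite{GW,DM}.

\subsection{One coset}

The following lemma costs no more to prove for $e$ erasures than for one. Its polynomials are those of \cite{DM,LWJ} when $e=1$, and a variant of those of \cite{MBW} in general.

\begin{lem}\label{lem:one}
If $A\subseteq\E$ and $eq^\sigma\le r$ for an integer $\sigma\ge0$, then any $e$ erasures can be repaired with $\frac{\ell}{a}(a-\sigma)$ symbols from each helper.
\end{lem}

\begin{IEEEproof}
Since $q^\sigma\le r<q^a$, there is a $\B$-subspace $W\subseteq\E$ of dimension $\sigma$. The map $L(y)=\prod_{w\in W}(y-w)$ is $\B$-linear \cite[Thm.~3.52]{LN} with kernel $W$, so $\dim_\B L(\E)=a-\sigma$. Let $g(x)=\prod_{i\in[e]}(x-\omega_i)$. For $h\in\E[x]$ of degree less than $e$, put
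\[
p_h(x)=\prod_{w\in W}\big(h(x)-wg(x)\big).
\]
The factor with $w=0$ has degree less than $e$, so $\deg p_h<eq^\sigma\le r$. The values $p_h(\omega_i)=h(\omega_i)^{q^\sigma}$ can be prescribed freely in $\E$, by interpolation. At a helper $\alpha$ we have $p_h(\alpha)=g(\alpha)^{q^\sigma}L(h(\alpha)/g(\alpha))$.

Let $\eta_1,\dots,\eta_{\ell/a}$ be a basis of $\F$ over $\E$. The sums $\sum_j\eta_jp_{h_j}$ take arbitrary values in $\F$ at the erased points. Lemma~\ref{lem:repair} therefore applies with $T_\alpha=g(\alpha)^{q^\sigma}\sum_j\eta_jL(\E)$.
\end{IEEEproof}

\begin{thm}\label{thm:one}
If $a\mid\ell$, $n<q^a$ and $q^\sigma\le r$, there is an $RS(n,k)$ code over $GF(q^\ell)$ with $b\le\frac{\ell}{a}(n-1)(a-\sigma)$.
\end{thm}

\begin{IEEEproof}
Take $A\subseteq\E^*$ and $e=1$ in Lemma~\ref{lem:one}.
\end{IEEEproof}

\subsection{Two cosets}

The scheme in \cite{LWJ} takes $n/2$ points from each of two distinct cosets, so it presupposes that $n$ is even and $\ell>a$.

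\begin{thm}\label{thm:two}
If $n\le2Q$ is even, $a\mid\ell$ and $1<\ell/a\le r$, there is an $RS(n,k)$ code over $GF(q^\ell)$ with $b<(n-1)\frac{\ell+a}{2}$.
\end{thm}

\begin{IEEEproof}
Let $\F=\E(\beta)$, and take $n/2$ points from each of $\E^*$ and $\beta\E^*$. Let $\theta\E^*$ be the one of these cosets that does not contain the erased point $\omega$. Then $\F=\E(\omega/\theta)$. So the polynomials $h(x/\theta)$, with $h\in\E[x]$ of degree less than $\ell/a$, take every value at $\omega$. On $\theta\E^*$ their values lie in $\E$. Lemma~\ref{lem:repair} gives $b=(\frac n2-1)\ell+\frac n2a<(n-1)\frac{\ell+a}{2}$.
\end{IEEEproof}

\subsection{Multiple cosets}\label{sec:multi}

\noindent\textbf{Construction}:
Let $s\ge1$, let $q_1,\dots,q_m\ge2$ be pairwise coprime integers, and put $\ell=asq_1\cdots q_m$. Choose $\alpha_i\in\F$ of degree $q_i$ over $\E$, and set
\begin{equation}\label{eq:points}
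A=\alpha_1\E^*\cup\dots\cup\alpha_m\E^*.
\end{equation}
Points of different cosets have different degrees over $\E$, so $n=Qm$. The degree of a compositum of finite fields is the least common multiple of their degrees. Hence
\begin{equation}\label{eq:degree}
[\E(\alpha_j:j\in J):\E]=\prod_{j\in J}q_j\qquad\text{for all }J\subseteq[m].
\end{equation}
These are the prime-degree points of \cite{TYB}, enlarged to cosets as in \cite{LWJ}; groups of evaluation points also appear in \cite{ZFF}. Because we measure degrees over $\E$ from the start, common factors of $a$ and $\ell/a$ play no role.

\begin{thm}\label{thm:main}
Let $k\le d\le n-1$ and $s=d-k+1$, and suppose that all $q_i\ge s$. In the $RS(n,k)$ code on \eqref{eq:points}, any erasure can be repaired from any $d$ helpers. A helper sends $\ell$ symbols if it is in the coset of the erasure, and $\ell/s$ symbols otherwise. The average bandwidth is \eqref{eq:main}.
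\end{thm}

\begin{IEEEproof}
Let $\omega\in\alpha_i\E^*$ be erased, and put $\K=\E(\alpha_j:j\ne i)$. By \eqref{eq:degree}, $\omega$ has degree $q_i\ge s$ over $\K$, and $[\F:\K]=sq_i$. Lemma~\ref{lem:greedy} with $V=\LL=\F$ gives a $\K$-subspace $S$ with $\dim_\B S=\ell/s$ and $S+\omega S+\dots+\omega^{s-1}S=\F$. Thus the polynomials of degree less than $s$ with coefficients in $S$ take every value at $\omega$. The points of the other cosets lie in $\K$, so there these polynomials take values in $S$. Apply Lemma~\ref{lem:repair} with $T_\alpha=\F$ on $\alpha_i\E^*$ and $T_\alpha=S$ elsewhere. Each surviving node is a helper with probability $d/(n-1)$, so the average bandwidth is
\[
\frac{d}{n-1}\Big[(Q-1)\ell+(n-Q)\frac{\ell}{s}\Big]=\frac{d\ell}{(n-1)s}\big[n-1+(s-1)(Q-1)\big].
\]
\end{IEEEproof}

Distinct primes congruent to $1$ modulo $s$ are pairwise coprime and exceed $s$. Hence Theorem~\ref{thm:main} contains \cite[Thm.~5]{LWJ} for every $a$. For MSR codes, the weaker condition $q_i\ge s$ is already in \cite{QFXF,FQXF,Li}.

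\begin{exa}
Take $q=a=s=2$ and $(q_1,q_2,q_3)=(2,3,5)$. We obtain an $RS(9,7)$ code with $\ell=120$ and $b=5\ell$, compared with $7\ell$ for naive repair. Here $a$ and $\ell/a$ are not coprime.
\end{exa}

The near-MSR variant in \cite{LWJ} uses the digit construction of \cite{YB16}. It too can be carried out directly over $\E$.

\begin{thm}\label{thm:digits}
Let $r\ge2$, $\ell=ar^m$ and $n=Qm>r$. There is an $RS(n,n-r)$ code over $GF(q^\ell)$ with
$b<\frac{\ell}{r}\big[n+1+(r+1)(q^a-2)\big]$.
\end{thm}

\begin{IEEEproof}
Let $\F=\E(\beta)$ and $N=r^m$. The powers $\beta^c$, $0\le c<N$, form a basis over $\E$, so the cosets $\beta^{r^j}\E^*$, $0\le j<m$, are distinct. Let $A$ be their union, and let the erasure lie in $\beta^{r^i}\E^*$. Let $C$ be the set of integers in $[0,N)$ whose base-$r$ digit at $r^i$ is zero. We use the polynomials of degree less than $r$ with coefficients in the $\E$-span of $\{\beta^c:c\in C\}$. Their values at a point of $\beta^{r^j}\E^*$ form the $\E$-span of the $\beta^c$ with $c\in C_j=C+r^j\{0,\dots,r-1\}$. For $j=i$ this span is $\F$.

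For $j<i$, each of the $r^{m-1-i}$ intervals making up $C$ is lengthened by $(r-1)r^j$. So $|C_j|\le N/r+(r-1)r^{m-1-i+j}$. For $j>i$, the members of $C_j$ still have digit zero at $r^i$ and are less than $N+(r-1)r^j$. So $|C_j|\le N/r+(r-1)r^{j-1}$. The excess over $N/r$ sums to less than $N/r$ in each of these two ranges of $j$. Lemma~\ref{lem:repair} now gives
\[
b<(Q-1)\ell+Q(m+1)\frac{\ell}{r}=\frac{\ell}{r}\big[n+1+(r+1)(Q-1)\big].
\]
\end{IEEEproof}

\begin{rem}\label{rem:slip}
Theorem~4 of \cite{LWJ} is printed with $r-1$ in place of $r+1$. Its proof substitutes $b'<(m+1)r^{m-1}$ into $b=ab'Q+(Q-1)\ell$, and that substitution yields $r+1$. The difference is real for the scheme given there. In the $RS(28,26)$ code of \cite[Ex.~3]{LWJ}, where $q=2$, $a=3$ and $\ell=48$, an erasure in $\beta^8\E^*$ has ranks $9$, $10$ and $12$ over $\E$ at the other three cosets. It therefore costs $3(7\cdot31+6\cdot16)=939$ bits, while the printed bound is $840$. We do not prove the printed bound for $q^a>2$, and we do not know whether other codes achieve it in general. The main theorem is unaffected.
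\end{rem}

\section{Repair schemes for multiple erasures}

\subsection{One coset}

Theorem~7 of \cite{LWJ} gives the following bound under the further assumption $a\ge\binom e2(a-\sigma)^2$.

\begin{thm}\label{thm:onemulti}
If $a\mid\ell$, $n<q^a$ and $q^\sigma\le r$, there is an $RS(n,k)$ code over $GF(q^\ell)$ in which any $e\le r$ erasures can be repaired with $b\le\frac{e\ell}{a}(n-e)(a-\sigma)$.
\end{thm}

\begin{IEEEproof}
Put $\sigma'=\max(0,\sigma-e+1)$. Since $e\le r$ and $e\le q^{e-1}$, we have $eq^{\sigma'}\le r$. Since $a-\sigma\ge1$, we have $a-\sigma'\le a-\sigma+e-1\le e(a-\sigma)$. Apply Lemma~\ref{lem:one} with $\sigma'$ and $A\subseteq\E^*$.
\end{IEEEproof}

\subsection{Multiple cosets}

We use the code on \eqref{eq:points}, now assuming
\begin{equation}\label{eq:assume}
\lcm(1,\dots,r)\mid s\qquad\text{and}\qquad q_i\ge r\quad(i\in[m]).
\end{equation}
The parameters of \cite[Thm.~8]{LWJ}, namely $s=r!$ and primes $q_i\equiv1\pmod s$, satisfy \eqref{eq:assume}.

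Following Ye and Barg \cite{YB17}, we repair the erasures in turn and let their downloads overlap. We obtain the overlap by choosing each new subspace in the quotient by the previous one.

\begin{lem}\label{lem:nested}
Assume \eqref{eq:assume}, and let $k\le d\le n-e$. Any $e$ erasures lying in distinct cosets can be repaired from any $d$ helpers. A helper in one of these cosets sends at most $\ell$ symbols, and every other helper sends $e\ell/(d-k+e)$ symbols.
\end{lem}

\begin{IEEEproof}
If $d=k$, all helpers send their whole symbols, so assume $d>k$. Renumber the cosets so that the erased points are $\omega_i\in\alpha_i\E^*$, $i\in[e]$. For $0\le i\le e$ put
\[
s_i=d-k+i,\qquad \K_i=\E(\alpha_{i+1},\dots,\alpha_m).
\]
For $i\ge1$ we have $\omega_i\in\K_{i-1}$ and $s_i\le r$. By \eqref{eq:degree} and \eqref{eq:assume}, $\omega_i$ has degree $q_i\ge s_i$ over $\K_i$, and $s_i$ divides $[\F:\K_i]=sq_1\cdots q_i$.

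We construct $0=T_0\subseteq T_1\subseteq\dots\subseteq T_e$, where $T_i$ is a $\K_i$-subspace of $\F$, such that
\begin{equation}\label{eq:nested}
\dim_\B(\F/T_i)=\frac{s_0}{s_i}\,\ell,\qquad T_i+\omega_iT_i+\dots+\omega_i^{s_i-1}T_i=\F\qquad(i\in[e]).
\end{equation}
The first equality also holds for $i=0$. Given $T_{i-1}$, the quotient $V=\F/T_{i-1}$ is a $\K_{i-1}$-vector space, and $s_{i-1}\dim_{\K_i}V=s_0[\F:\K_i]$. The right side is a multiple of $s_i$, which is coprime to $s_{i-1}$. Hence $s_i\mid\dim_{\K_i}V$. Apply Lemma~\ref{lem:greedy} to $V$ with $\K_i\le\K_{i-1}$, $\omega_i$ and $s_i$, and let $T_i$ be the preimage in $\F$ of the resulting subspace. The codimension is multiplied by $1-1/s_i=s_{i-1}/s_i$. The sum in \eqref{eq:nested} contains $T_{i-1}$ and maps onto $V$. This proves \eqref{eq:nested}.

For the $i$th erasure, use the polynomials
\[
p(x)=h(x)\prod_{i<j\le e}(x-\omega_j),
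\]
where $h$ has degree less than $s_i$ and coefficients in $T_i$. They have degree less than $d-k+e$ and vanish at $\omega_j$ for $j>i$. By \eqref{eq:nested} they take every value at $\omega_i$. A helper $\alpha$ outside the $e$ cosets lies in $\K_i$, as do the $\omega_j$ with $j>i$, so $p(\alpha)\in T_i\subseteq T_e$. Apply Lemma~\ref{lem:repair} with $T_\alpha=T_e$ for these helpers and $T_\alpha=\F$ for the rest. Finally, $\dim_\B T_e=\ell-s_0\ell/s_e=e\ell/(d-k+e)$.
\end{IEEEproof}

General erasure patterns reduce to this case by the rounds used in \cite{LWJ}.

\begin{thm}\label{thm:multi}
Assume \eqref{eq:assume}, and let $e\le r$ and $k\le d\le n-e$. In the $RS(n,k)$ code on \eqref{eq:points}, any $e$ erasures can be repaired from any $d$ helpers. If $h_i$ is the number of cosets containing at least $i$ erasures, the average bandwidth satisfies
\[
b\le\frac{d\ell}{n-e}\bigg[(h_1Q-e)+(n-h_1Q)\sum_{i=1}^e\frac{h_i}{d-k+h_1+\dots+h_i}\bigg].
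\]
\end{thm}

\begin{IEEEproof}
Helpers in the $h_1$ affected cosets send their whole symbols once. In round $i$, we repair one erasure from each of the $h_i$ cosets that still contain one. We do so by Lemma~\ref{lem:nested}, using the $d$ helpers and the $h_1+\dots+h_{i-1}$ nodes already repaired. In this round each helper outside the affected cosets sends $h_i\ell/(d-k+h_1+\dots+h_i)$ symbols, and nothing else is downloaded. There are $h_1Q-e$ surviving nodes inside the affected cosets and $n-h_1Q$ outside. Each is a helper with probability $d/(n-e)$.
\end{IEEEproof}

\subsection{Discussion}

For $q^a=2$ every coset is a single point, and Lemma~\ref{lem:nested} meets the MSR bound for all $e$ and $d$ at once. The same holds for any $q$ if we take $a=1$ and keep only the points $\alpha_i$. This recovers the universal MSR codes of \cite{YB17,TYB19}, with $\ell=\lcm(1,\dots,r)\,q_1\cdots q_n$ for any pairwise coprime $q_i\ge\max(r,2)$.

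The earlier constructions \cite{TYB,QFXF,YB17} keep one advantage: they give closed formulas for the repair subspaces. Ours come from a finite search, which depends only on the code, the erasure pattern and $d$.

\section{Conclusion}

The tradeoff of Li, Wang and Jafarkhani in multiple cosets follows from the trace repair criterion and the inequality $(|U|-1)|X|<|V|$. One use of this count in the field gives the theorem for a single erasure. Repeated use in quotient spaces gives it for any number of erasures. We leave open whether the constant printed in \cite[Thm.~4]{LWJ} can be attained by a different code.

\end{document}
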